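\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Classifying quarter plane walks with three steps of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 37E10, 60G50}
\keywords{enumeration, lattice walks, holonomic functions, circle diffeomorphisms}

\begin{document}
\begin{abstract}
For every set of three vectors in $\Z^2$ we decide whether the complete generating function of its quarter plane walks is algebraic, transcendental holonomic or non-holonomic. When the steps do not lie in a half plane, non-holonomy is proved already for the one-variable series counting walks with fixed endpoints. The main tool applies to any number of steps: if one such series is holonomic, then a circle map attached to the kernel has a neutral periodic orbit for all subcritical values of the length variable near the critical one.
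\end{abstract}
\maketitle

\section*{Introduction}
Mishna \cite{Mi} classified the generating functions of quarter plane walks with three nearest neighbour steps, two cases being completed in \cite{MR}. All nearest neighbour step sets have since been treated: apart from the half plane cases, the complete generating function is holonomic exactly when the group of the walk is finite \cite{BMM,BK,KR,MM}. Weights are allowed in \cite{DER}.

Much less is known for longer steps. The knight's walks are not holonomic \cite{BP}. Bostan, Bousquet-M\'elou and Melczer \cite{BBM} solved the Hadamard models. Extending \cite{BRS}, they also showed that excursions are not holonomic when a certain angle $\theta$ is an irrational multiple of $\pi$. That argument rests on the asymptotic exponent found in \cite{DW}, and gives nothing when $\theta/\pi$ is rational. Infinitely many sets of three steps are of this kind. For instance, Wallner \cite{Wa} treated the sets $\{(a,0),(-b,b),(0,-c)\}$ and left open those with rational exponent, other than $a=b=c$.

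Here we remove the restriction on the length of the steps from Mishna's classification of the complete generating function (Theorem~\ref{thm:main}), and we classify the excursion series as well. In particular, Wallner's excursions are holonomic only when $a=b=c$. The proof uses a criterion for arbitrary step sets (Theorem~\ref{thm:crit}) which reaches rational values of $\theta/\pi$. For the series counting all walks by length our result is partial; Section~\ref{sec:future} says what remains.

\section{Walks and their generating functions}
\subsection{Step sets}\label{sec:steps}
A \emph{step set} is a finite set $\Y\subset\Z^2\setminus\{0\}$. Let $G_{z_0,z}(t)$ count by length the walks from $z_0$ to $z$ that stay in $\N^2$. The \emph{complete}, \emph{counting} and \emph{excursion} generating functions are
\[
Q(x,y;t)=\sum_{i,j\ge0}G_{0,(i,j)}(t)x^iy^j,\qquad W(t)=Q(1,1;t),\qquad E(t)=Q(0,0;t).
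\]
Dividing all abscissas, or all ordinates, by a common factor does not affect the nature of these series. Neither does exchanging the coordinates. We identify step sets related in this way, and take both greatest common divisors to be $1$.

Call $\Y$ \emph{spanning} if it lies in no closed half plane bounded by a line through $0$. Then $S(x,y)=\sum_{(i,j)\in\Y}x^iy^j$ has a unique minimum on $(0,\infty)^2$, at a point $(x_c,y_c)$. Put $t_c=1/S(x_c,y_c)$.

A pair $(z_0,z)$ is \emph{linked} if the walks from $z_0$ to $z$ visit points arbitrarily far from both axes. In that case $G_{z_0,z}$ has radius of convergence $t_c$. Indeed, its coefficients are $O(t_c^{-n})$, while unconstrained closed walks, whose growth rate is $1/t_c$, can be inserted repeatedly at a point far from the axes.

If a spanning set has a step in $\N^2$, walks from $0$ get far from both axes. Any two such far points of the lattice generated by $\Y$ are joined by a walk, since the steps can be ordered so as to follow the segment between them. Hence some pair $(0,z)$ is linked. If there is also a step in $-\N^2$, then $(0,0)$ is a linked pair; if there is none, $E=1$.

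\subsection{Classifying formal series}
A series is \emph{holonomic} if it satisfies a linear differential equation with polynomial coefficients in each variable. This property is preserved by coefficient extraction, specialization and Hadamard products \cite{Li}. We also use three classical results.
\begin{itemize}
\item[(F1)] A holonomic series in one variable with integer coefficients and positive radius of convergence satisfies a Fuchsian equation with rational exponents (Andr\'e, Chudnovsky, Katz; see \cite{An,BRS}).
\item[(F2)] An analytic circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation (Herman, Yoccoz \cite{Yo}).
\item[(F3)] If $e^{i\theta}$ is algebraic and $\theta/\pi$ is irrational, then $\theta/\pi$ is Diophantine \cite[Theorem 3.1]{Ba}.
\end{itemize}

\subsection{Step sets of cardinality three}
\begin{theorem}\label{thm:main}
Let $\Y$ consist of three non-zero vectors of $\Z^2$. The nature of $Q(x,y;t)$ is given by Table~\ref{tab}. In classes 1--3 the series $E$ is algebraic, and in classes 4 and 5 it has the same nature as $Q$. In class 6:
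\begin{enumerate}
\item $G_{z_0,z}(t)$ is not holonomic for any linked pair; in particular $E(t)$ is either $1$ or not holonomic;
\item $W(t)$ is not holonomic if $x_c>1$ and $y_c>1$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\small
\begin{tabular}{|c|l|l|}\hline
&$\Y$ \quad($a,b,c,d>0$)&$Q(x,y;t)$\\\hline
1&no step in $\N^2$&equal to $1$\\\hline
2&not spanning, and not in class 1 or 3&algebraic\\\hline
3&$\{s,(-a,b),(c,-d)\}$ with $s\in\N^2$, $bc\ge ad$&not holonomic\\\hline
4&$\pm\{(1,1),(-1,0),(0,-1)\}$ (Kreweras and reverse)&algebraic\\\hline
5&$\{(0,1),(1,-1),(-1,0)\}$ (tandem), and&holonomic,\\
&$\pm\{(a,0),(-d,b),(-d,-c)\}$ (Hadamard)&transcendental\\\hline
6&all other sets&not holonomic\\\hline
\end{tabular}
\medskip
\caption{The classification, up to the identifications of \S\ref{sec:steps}.}\label{tab}
\end{table}

\subsection{The holonomic classes}
Suppose that $\Y$ has a step in $\N^2$ and lies in a half plane $n_1i+n_2j\ge0$. If $n_1,n_2\le0$, the walks stay on an axis. If $n_1>0\ge n_2$, the constraint $j\ge0$ implies $i\ge0$, and symmetrically. If $n_1,n_2>0$, then either one of the two constraints is void or $\Y$ is in class 3. Thus walks of class 2 obey a single constraint, and $Q$ is algebraic \cite{BF,BP0}. In class 3 we have $E=1$.

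Class 4 is algebraic \cite{BM,Mi}. The tandem walks are holonomic, and the hook formula gives their excursions the asymptotic exponent $-4$ \cite{Mi}. A Hadamard walk is a pair of half-line walks, one horizontal and one vertical, whose lengths are related. So $Q$ is a Hadamard product of algebraic series, and is holonomic \cite{BBM}. Each half-line excursion count has exponent $-3/2$ along its period \cite{BF}, so $E$ has exponent $-3$. A negative integer exponent rules out algebraicity \cite{Fl}. It remains to treat classes 3 and 6.

\section{The kernel and the group of the walk}
\subsection{The fundamental equation}
Let $-m_1<0$ and $-m_2<0$ be the least abscissa and ordinate of a step, and set $K=x^{m_1}y^{m_2}(1-tS)$. For walks starting at $(i_0,j_0)$, adding one step gives
\begin{equation}\label{eq:fund}
KQ=M-A-B,\qquad A=\sum_{k<m_2}y^kA_k(x),\quad B=\sum_{k<m_1}x^kB_k(y),
\end{equation}
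where $M=x^{i_0+m_1}y^{j_0+m_2}$. The series $A$ counts walks that first leave $\N^2$ at a negative ordinate, and $B$ counts the other exits. Thus $y^{m_2}$ divides $B$.

If $tS(r,r')<1$ and $|x|=r$, then $K$ has exactly $m_2$ roots with $|y|<r'$, by Rouch\'e's theorem. We call them \emph{small}. The function $M-A-B$ vanishes at them, with multiplicity.

Let $\mathcal C_t$ be the curve $tS=1$ in $(0,\infty)^2$. When $x$ is the abscissa of a point of $\mathcal C_t$, the lower point of $\mathcal C_t$ above $x$ gives one small root. The other $m_2-1$ have strictly smaller modulus, because the ordinates of the steps are coprime. Let $\Pi_1(x,y)$ be the monic polynomial in $y$ with these other roots. Dividing $A$ by $\Pi_1$, and doing the same with the variables exchanged, we obtain
\begin{equation}\label{eq:div}
A=\alpha(x)\Pi_1+A^*,\qquad B=\beta(y)\Pi_2+B^*.
\end{equation}
Here $A^*$ is the remainder of $M-B$ modulo $\Pi_1$, and $B^*$ is that of $M-A$ modulo $\Pi_2$. They involve $B$ and $A$ only near the roots of $\Pi_1$ and $\Pi_2$.

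\subsection{The group of the walk}
In logarithmic coordinates $\mathcal C_t$ is strictly convex. Let $\iota_1$ exchange the ends of each vertical chord, let $\iota_2$ exchange those of each horizontal chord, and put $\sigma=\iota_2\iota_1$. For nearest neighbour steps these generate the group of \cite{FIM,Mi}. Their germs at $(x_c,y_c)$ are used for long steps in \cite{BBM}. The same construction on a convex curve appears in the Dirichlet problem for the vibrating string \cite{Jo}.

If $\Y$ is spanning and $0<t<t_c$, then $\mathcal C_t$ is an oval and $\sigma$ is an analytic circle diffeomorphism. As $t\to t_c$, it tends to the rotation by $2\theta$, where
\[
\cos\theta=-\frac{S_{xy}}{\sqrt{S_{xx}S_{yy}}}(x_c,y_c),\qquad 0<\theta<\pi .
\]
A periodic point is \emph{neutral} if its multiplier is $1$.

\begin{theorem}\label{thm:crit}
Let $\Y$ be a spanning step set of any cardinality. Let $G$ be either $G_{z_0,z}$ for a linked pair, or $W$, in which case we assume that $x_c,y_c>1$ and that $\Y$ has a step in $\N^2$. If $G$ is holonomic, then $\theta/\pi$ is rational and, for every $t<t_c$ close enough to $t_c$, the map $\sigma$ has rotation number $\theta/\pi$ and a neutral periodic point.
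\end{theorem}

\section{Walks which are not holonomic}
\subsection{Class 3}
As in \cite{BP,MR}, we exhibit an infinite set of special points that a holonomic function cannot have.

\begin{proposition}\label{prop:3}
In class 3, $Q$ is not holonomic.
\end{proposition}
\begin{proof}
First let $bc=ad$. The form $bi+aj$ vanishes on two steps and is positive on $s$. So the walks to a given point stay in a finite set, and each $G_{0,z}$ is rational. Its radius of convergence is strictly larger than $\rho=1/\min_{x>0}(x^{-a}+x^c)$, since every loop is confined to a finite segment. The infimum of these radii is $\rho$, as one sees by inserting loops far from the axes. So the $G_{0,z}$ have infinitely many poles in all.

Suppose an operator in $\partial_t$ with polynomial coefficients annihilates $Q$. Let $L_0(t,\partial_t)$ be the coefficient of its lowest monomial in $x,y$, for a graded order. Each $L_0G_{0,z}$ is a combination of derivatives of earlier coefficients of $Q$. By induction, all the poles are zeros of the leading coefficient of $L_0$, a contradiction.

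Now let $bc>ad$. The $G_{0,z}$ are polynomials, and we set $t=1$. The curve $\mathcal C_1$ is an open arc whose two ends tend to $(0,0)$. It has a rightmost point $R$ and a top point $R'$. At a point of $\mathcal C_1$ the three monomials of $S$ are probabilities, and $(A+B)/M$ is the probability that the resulting random walk leaves $\N^2$. Hence $A$ converges for $|x|\le x(R)$, and $B$ converges for $|y|\le y(R')$. Moreover $H=M-A-B$ is positive between $R$ and $R'$, where the drift points into the open quadrant.

The function $g=(M-A^*-B)/\Pi_1$ is analytic on $\mathcal C_1$ near $R$, and equals $\alpha(x)$ just below $R$. Therefore $H/\Pi_1=g-g\circ\iota_1$ just above $R$. So $H/\Pi_1$ continues analytically through $R$ and is odd under $\iota_1$. Likewise $H/\Pi_2$ is odd under $\iota_2$ near $R'$. As $\Pi_1$ and $\Pi_2$ do not vanish on $\mathcal C_1$, repeated reflection continues $H$ along the whole arc. It vanishes on the orbit of $R$, which accumulates at $x=0$.

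If $Q$ were holonomic, (F1) would apply to all $A_k$ and $B_k$. Near an end of $\mathcal C_1$, the function $H$ would then be a finite sum of terms $x^r(\log x)^kg_{r,k}(x)$, with $r$ rational and $g_{r,k}$ analytic at $0$. A non-zero function of this form has no small positive zeros.
\end{proof}

The rest of this section proves Theorem~\ref{thm:crit}. We describe the branch of $G$ reached after $n$ turns around $t_c$ by a boundary value problem, and then study its dependence on $n$.

\subsection{The equation near the critical point}
Rescale the variables so that $x_c=y_c=t_c=1$. The coefficients of $S$ are now positive with sum $1$. Up to a constant factor, $G$ is a coefficient of $Q$ or a value $Q(x_0,y_0;t)$ with $0<x_0,y_0<1$. In both cases its radius of convergence is $1$.

By \eqref{eq:fund}, $G$ is an affine function of finitely many Taylor coefficients or values of $A$ and $B$, with coefficients holomorphic at $t=1$. For a coefficient of $Q$, solve \eqref{eq:fund} recursively, using the monomial of $K$ that minimizes $i+\sqrt2j$. For a value, use $S(x_0,y_0)>1$. Since $A(1,1)+B(1,1)\le1$, it follows that $G$ is bounded as $t\uparrow1$.

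At $t=1$, the zeros of $K$ on the torus $|x|=|y|=1$ form a finite group $\mathcal Z$, which projects injectively to each coordinate. The series $A$ and $B$ transform under $\mathcal Z$ as $M$ does.

Near $(1,1)$ choose Morse coordinates with $S=1+uv$, and $v=\bar u$ at real points. We may arrange that suitable positive multiples $\xi,\eta$ of $\log x,\log y$ satisfy
\[
\xi=-u-v+\cdots,\qquad \eta=-e^{-i\theta}u-e^{i\theta}v+\cdots .
\]
Write $1/t-1=e^{2\ell}$ and parametrize the curve $K=0$ by $u=e^{iz}$, $v=e^{2\ell-iz}$. The involutions are holomorphic near $(1,1)$, preserve $uv$ and exchange the two axes. So they lift to
\[
\iota_1z=-2i\ell-z+O(|u|+|v|),\qquad \iota_2z=2\theta-2i\ell-z+O(|u|+|v|).
\]
Replacing $\ell$ by $\ell+i\pi$ makes $t$ turn once around $1$. This leaves $\sigma$ unchanged and replaces $\iota_j$ by $T\iota_j$, where $Tz=z+2\pi$.

The function $h=M-A^*-B^*$ is holomorphic in a fixed neighbourhood of $(1,1)$, and depends only on the restrictions of the $A_k,B_k$ to a disc of radius less than $1$. On the curve, \eqref{eq:fund} reads $\alpha\Pi_1+\beta\Pi_2=h$. Thus $f=\alpha\Pi_1=h-\beta\Pi_2$ satisfies:
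\begin{equation}\label{eq:refl}
f/\Pi_1\ \text{ is invariant under }\iota_1,\qquad (h-f)/\Pi_2\ \text{ is invariant under }\iota_2 .
\end{equation}
By composition, each word $g$ in $\iota_1,\iota_2$ gives an affine relation between $f(gz)$ and $f(z)$.

Fix a small $\delta>0$, and assume that $|e^\ell|\le\eps_0\ll\delta$. Let $D_1$ be the open unit disc in $x$ with the set $|\xi|\le\delta$ and its images under $\mathcal Z$ removed. Define $D_2$ similarly. For a small $\delta'>0$, let
\[
\mathcal R=\{z:\ |\Re z|<2\pi,\ \ |u|<5\delta,\ \ \Im z<-\Re\ell+\delta'\}.
\]
The \emph{problem $\mathcal P(\ell)$} asks for holomorphic functions $A_k$ on $D_1$, $B_k$ on $D_2$ and $f$ on $\mathcal R$. We require that $A,B$ transform under $\mathcal Z$ as above, that $y^{m_2}$ divide $B$, and that the following hold.
\begin{itemize}
\item[(a)] Near the circle $|x|=1$, outside the set $|\xi|<2\delta$ and its images, $M-A-B$ vanishes at the small roots $y$. The same holds with $x$ and $y$ exchanged.
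\item[(b)] For $x\in D_1$ with $|\xi|<6\delta$, the first identity of \eqref{eq:div} holds, and $f=\alpha\Pi_1$ at the corresponding point with $|\Re z|<2$. Similarly the second identity holds, and $h-f=\beta\Pi_2$ for $|\Re z-\theta|<2$.
\item[(c)] The relations obtained from \eqref{eq:refl} hold for $\sigma$ and its powers, and, near the line $\Im z=-\Re\ell$, for the words of odd length.
\end{itemize}
In (c), values of $f$ just outside $\mathcal R$ are read from (b).

\subsection{Turning around the critical point}
Consider a system of affine relations between holomorphic functions on bounded domains. Call it \emph{closed} if, near each boundary point of each domain, some relation expresses the unknown function through values of the unknowns on compact subsets of their domains. These relations continue every solution across the boundaries. Small changes of the domains therefore do not change the solutions.

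\begin{lemma}\label{lem:fred}
Let a closed system depend holomorphically on a parameter in a connected open set. Suppose it has exactly one solution for a set of parameters with an accumulation point. Then it has exactly one solution outside a discrete set, and this solution is meromorphic in the parameter.
\end{lemma}
\begin{proof}
Locally in the parameter, freeze the domains and work in Bergman spaces. Relations that are not used at the boundary can be imposed on small discs. The system becomes $\mathcal F\mathbf f=\mathbf g$, with $\mathcal F$ and $\mathbf g$ holomorphic. Closedness gives
\[
\|\mathbf f\|\le C\|\mathcal F\mathbf f\|+C\|\mathbf f\|_{L^2(\text{compact})}.
\]
By Montel's theorem, $\mathcal F$ has closed range and finite dimensional kernel. Eliminating a complement of the kernel leaves a linear system in finitely many unknowns. Its unique solvability means that one minor is non-zero and that all larger minors of the augmented system vanish. Apply the identity theorem and Cramer's rule.
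\end{proof}

Assume now that $G$ is holonomic, and shrink $\eps_0$ so that its differential equation has no singularity near $1$ other than $1$. Let $I$ be the interval of $t<1$ with $\ell$ real and $e^\ell<\eps_0$. For $t\in I$, let $G^{(n)}(t)$ be the continuation of $G$ after $n$ turns around $1$.

\begin{lemma}\label{lem:turn}
Let $n\ge0$. For $t\in I$ outside a discrete set, $\mathcal P(\ell+i\pi n)$ has exactly one solution. The value of $G$ computed from this solution is $G^{(n)}(t)$.
\end{lemma}
\begin{proof}
Take $\delta'$ small in terms of $n$, and then $\ell_1$ large and negative. Follow the path that goes vertically from $\ell_1$ to $\ell_1+i\pi n$, and then horizontally to $\log\eps_0+i\pi n$. We check that $\mathcal P$ is closed along this path.

At the points considered in (a), the small roots lie in $D_2$. Indeed, they approach the unit circle only near $\mathcal Z$, and near $(1,1)$ we have $|\eta|\sim|\xi|$. So (a) expresses $A$ as a remainder of $M-B$. The remaining boundary points of $D_1$ satisfy $|\xi|<3\delta$, up to $\mathcal Z$. They correspond to interior points of $\mathcal R$, and (b) applies. The same goes for $D_2$.

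Let $z\in\partial\mathcal R$. If $|u|>4\delta$, a bounded power of $\sigma$ moves $\Re z$ close to $[-\theta/2,3\theta/2]$. This interval is covered by $(-\frac\pi2,\frac\pi2)$ and $(\theta-\frac\pi2,\theta+\frac\pi2)$, so the image has $x\in D_1$ or $y\in D_2$, and (b) applies. The other points with $\Im z\le-\Re\ell+\delta'/2$ are moved into $\mathcal R$ by $\sigma^{\pm1}$. Higher points are moved into $\mathcal R$ by a word of odd length $O(n+1)$. On the vertical part of the path this is because the error terms are much smaller than $\delta'$. On the horizontal part it is because the word is analytic near the line $\Im z=-\Re\ell$, preserves it, and exchanges its sides.

For real $\ell$, the walks give a solution. The formulas $f=\alpha\Pi_1$ and $f=h-\beta\Pi_2$ define $f$ on two overlapping vertical bands of total width greater than $2\theta$, and $\sigma$ extends it to $\mathcal R$.

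This solution is the only one. In any solution, $f/\Pi_1$ is invariant under $\iota_1$, so it is a function of $x$. Hence $A$ extends over the parts removed from the closed unit disc, and so does $B$. By continuation, (a) holds on the whole of both unit circles. So $(M-A-B)/K$ is holomorphic near the torus and contains no negative power of $x$ or $y$. Its coefficients are bounded and satisfy the recurrence for the walks. As $t<1$, it equals $Q$, and this determines $A$, $B$ and $f$.

Lemma~\ref{lem:fred} now continues the solution, and with it $G$, along the path.
\end{proof}

\subsection{The dependence on the number of turns}
Call $t\in I$ \emph{Diophantine} if the rotation number of $\sigma$ is Diophantine. Call it \emph{hyperbolic} if this number is rational and no periodic point is neutral.

\begin{lemma}\label{lem:single}
Let $t$ be Diophantine or hyperbolic, and outside the exceptional sets of Lemma~\ref{lem:turn}. Then $G^{(1)}(t)=G^{(0)}(t)$.
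\end{lemma}
\begin{proof}
Put $w=z+i\ell$, so that the real $w$-axis covers the oval. The quotient by $\sigma$ of a neighbourhood of this axis is an annulus $\mathcal A$. It has a central circle, a lower half $\mathcal A_-$ and an upper half $\mathcal A_+$. Solutions of the relation for $\sigma$ are the sections of an affine line bundle over $\mathcal A$. Near the circle, $T$ and the common class $\iota$ of $\iota_1,\iota_2$ act on this bundle, and $\iota T\iota=T^{-1}$. On the circle, $T$ is Diophantine or hyperbolic when $\sigma$ is. In $\mathcal P(\ell+i\pi n)$, the words of odd length require $f$ to be invariant under $T^n\iota$.

\emph{Step 1: linearization.} We construct an $\iota$-invariant closed curve $\gamma$, and near it a coordinate $\zeta$ with $\zeta\circ T=\mu\zeta$ and $\zeta\circ\iota=1/\zeta$. We also construct a section $f_0$, and a nowhere vanishing section $\Pi$ of the linear part of the bundle, both invariant under $T$ and $\iota$. The section $f_0$ will be a bounded linear function of $h$.

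In the Diophantine case $\gamma$ is the central circle. By (F2) there is a coordinate $\phi$ in which $\iota_1,\iota_2$ are the reflections about $0,\pi$, and $T$ is the translation by some $\tau$ with $\tau/2\pi$ Diophantine. Set $\zeta=e^{i\phi}$. By Fourier series, every $\tau$-periodic analytic function is the sum of two such functions, even about $0$ and about $\pi$ respectively. The divisors that occur are $\sin(2\pi^2j/\tau)$, $j\ge1$. Decompose $\log(\Pi_1/\Pi_2)=g_1+g_2$ in this way and put $\Pi=\Pi_1e^{-g_1}$. Then decompose $h/\Pi=h_1+h_2$ and put $f_0=h_1\Pi$.

In the hyperbolic case we use the complex torus of Buff and Goncharuk \cite{BG}, in a symmetric form. Write a positive vector field on the circle as $\chi_1+\chi_2$, with $\chi_1$ vanishing near the repelling orbits of $T$ and $\chi_2$ near the attracting ones. The series
\[
\psi=\sum_{k\ge1}T_*^{-k}\chi_2-\sum_{k\ge0}T_*^k\chi_1
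\]
converges geometrically, and $T_*\psi>\psi$. This inequality survives if we approximate $\psi$ by an analytic field and then replace it by $\psi+\iota_*\psi$. Let $\gamma$ be the image of the circle under the flow of $\psi$ for a small positive imaginary time. Then $\iota\gamma=\gamma$, and $T\gamma$ lies strictly above $\gamma$.

Let $\Omega$ be the annulus between $\gamma$ and $T\gamma$. Gluing its sides by $T$ gives a complex torus on which $\iota$ acts as $-1$. Uniformization provides $\zeta$ near $\overline\Omega$, with $|\mu|<1$. The bundle descends to the torus. Its linear part is the exponential of an $\iota$-equivariant additive cocycle, obtained from $\log\Pi_1$ and $\log\Pi_2$. Since $\iota$ acts as $-1$ on the group $H^1(\mathcal O)$ of the torus, this cocycle is a coboundary, and averaging over $\iota$ gives $\Pi$. The same argument, applied to the affine bundle, gives $f_0$. It is unique once we fix its value at a point.

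\emph{Step 2: reformulation.} The quotient $F=(f-f_0)/\Pi$ is a function of $\zeta$. We claim that invariance of $f$ under $T^n\iota$ is equivalent to the following: $f$ is defined below $\gamma$, and $F$ extends across the annulus between $\zeta(\gamma)$ and $\mu^n\zeta(\gamma)$, with
\begin{equation}\label{eq:sym}
F(\zeta)=F(\lambda/\zeta),\qquad \lambda=\mu^n .
\end{equation}
In the Diophantine case this is clear, the annulus being replaced by a neighbourhood of the unit circle.

In the hyperbolic case, weld $\mathcal A_+$ to $\mathcal A_-$ by identifying $w\in\partial\mathcal A_+$ with $T^nw\in\partial\mathcal A_-$. Invariant sections $f$ correspond to $\iota$-invariant sections on the welded annulus. For $0\le k\le n$, map $\Omega$ into it by
\[
j_k(w)=T^kw\in\mathcal A_-\ \text{ if }\Im w\le0,\qquad j_k(w)=T^{k-n}w\in\mathcal A_+\ \text{ if }\Im w\ge0 .
\]
These maps are defined because $T$ preserves the part of $\mathcal A_-$ above $\gamma$, and $T^{-1}$ preserves the part of $\mathcal A_+$ below $T\gamma$. On $\gamma$ we have $j_kT=j_{k+1}$ and $\iota j_k=j_{n-k}\iota$. So the welded annulus consists of the region below $\gamma$ (embedded by $j_0$), then $n$ copies of $\Omega$ glued by $T$, then the mirror image of the first region. This proves the claim.

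\emph{Step 3: letting $\lambda$ vary.} In the hyperbolic case let $\Gamma=\zeta(\gamma)$, take $T\gamma$ as the top edge of $\mathcal R$, and let $\lambda$ range over a small disc centred at $0$. In the Diophantine case let $\Gamma$ be the circle $|\zeta|=1+3\delta''$, with $\delta''$ small. Take $|\zeta|=1-\delta''$ as the top edge, and let $\bigl||\lambda|-1\bigr|<\delta''$.

Let $F_+$ be the Cauchy integral of $F$ over $\Gamma$, which is holomorphic inside $\Gamma$. By Liouville's theorem, the extension property and \eqref{eq:sym} together amount to
\[
F(\zeta)=F_+(\zeta)+F_+(\lambda/\zeta)-F_+(0)
\]
near the top edge. Use this relation in place of the words of odd length. It expresses $f$ near the top edge through interior values, so we again have a closed system, holomorphic in $\lambda$.

By Step 2 and Lemma~\ref{lem:turn}, this system has exactly one solution at $\lambda=\mu^n$ for all large $n$. These points accumulate inside the domain of $\lambda$. So Lemma~\ref{lem:fred} gives a meromorphic function $\Phi$ with
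\[
G^{(n)}(t)=\Phi(\mu^n)\quad\text{for all large }n .
\]

By (F1), there is $p\ge1$ such that $G^{(n)}(t)$ is a polynomial in $n$ on each residue class modulo $p$. If $|\mu|=1$, the sequence $\Phi(\mu^{pn})$ has a bounded subsequence. If $|\mu|<1$, it converges or grows exponentially. Being a polynomial, it must be constant in both cases. So $\Phi$ is constant. Hence $G^{(n)}(t)$ is independent of $n$ for large $n$, and therefore for all $n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that uncountably many $t\in I$ are Diophantine or hyperbolic. By Lemma~\ref{lem:single}, $G$ is single-valued around $1$. By (F1) it is meromorphic at $1$, and since it is bounded as $t\uparrow1$, it is holomorphic there. This contradicts Pringsheim's theorem.

So there are only countably many such $t$. The rotation number is continuous in $t$, and every interval contains uncountably many Diophantine numbers. Hence the rotation number is constant on $I$, equal to its limit $\theta/\pi$. As $\cos\theta$ is algebraic, (F3) shows that $\theta/\pi$ is rational. Finally, being hyperbolic is an open condition, so no $t\in I$ is hyperbolic.
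\end{proof}

\section{Explicit calculations for three steps}
\begin{proposition}\label{prop:three}
A spanning set of three steps that satisfies the conclusion of Theorem~\ref{thm:crit} is in class 4 or 5.
\end{proposition}
With Theorem~\ref{thm:crit}, this settles class 6 and completes the proof of Theorem~\ref{thm:main}.

The values $p_1,p_2,p_3$ of the monomials of $t_cS$ at $(x_c,y_c)$ are the barycentric coordinates of $0$ with respect to the steps. They are rational, and so is $\cos^2\theta$. Changing $y$ to $1/y$ preserves the hypothesis and changes $\theta$ to $\pi-\theta$. It also preserves the union of classes 4 and 5. So we may assume that $\theta=\pi/q$ with $q\in\{2,3,4,6\}$. Put $k=2\cos\theta$.

\subsection{A normal form for the oval}
Choose a complex coordinate $v$ on the logarithmic plane, centred at the critical point, in which the Hessian of $S$ is proportional to $|v|^2$. Rotate it so that $\log(x/x_c)$ and $\log(y/y_c)$ are positive multiples of $\Re(ve^{-i\theta/2})$ and $\Re(ve^{i\theta/2})$. Then
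\[
t_cS=\sum p_je^{12\Re(Z_jv)},\qquad \sum p_jZ_j=\sum p_jZ_j^2=0 .
\]
The $Z_j$ are the images of the steps under a real linear map, which sends the axes to the directions $e^{\mp i\theta/2}$.

For a suitable $\rho>0$, the matrix with columns $\sqrt{p_j}\,(1,\rho\Re Z_j,\rho\Im Z_j)$ is orthogonal. So $\Re(Z_i\bar Z_j)$ is the same for all $i\ne j$, that is, $0$ is the orthocentre of the triangle $Z_1Z_2Z_3$. After scaling $v$, we can therefore write
\[
Z_j=c-r_j,\qquad |r_j|=1,\qquad c=r_1+r_2+r_3 .
\]
In this section put
\[
a=-r_1r_2r_3,\qquad b=-3(r_1^2+r_2^2+r_3^2)=-3(c^2+2a\bar c).
\]
Each $Z=Z_j$ satisfies $Z^2=cZ+a\bar Z$ and $|Z|^2=1-|c|^2+2\Re(\bar cZ)$. Averaging the second identity gives $|c|<1$.

By the first identity, $\Psi=e^{-6\Re(cv)}(tS-1)$ satisfies
\[
\Psi_{vv}=6a\Psi_{\bar v}-3b\Psi
\]
and the conjugate equation. Move the origin to the critical point of $\Psi$, and normalize so that $\Psi_{v\bar v}(0)=1$ and $\Psi(0)=-s$. Then $s$ has a simple zero at $t_c$, and the two equations determine all Taylor coefficients. Write $\nu=|v|^2$, and give $v$ weight $1$ and $s$ weight $2$. Up to radial terms of weight $6$ and terms of higher weight,
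\begin{multline*}
\Psi=\nu-s+9\nu^2+2\Re\Bigl[(9s\nu-\tfrac32\nu^2)a\bar bv+(\tfrac{3s-\nu}2+18s\nu-\tfrac92\nu^2)bv^2+(1+9\nu)av^3\\
+\tfrac3{40}(\nu-5s)(b^2-12a^2\bar b)v^4-\tfrac3{10}abv^5+\tfrac95a^2v^6\Bigr].
\end{multline*}
Use $\Psi=0$ repeatedly to eliminate $\nu$ from all terms but the first. With $b'=(b^2-17a^2\bar b)/5$, the oval becomes, up to weight $7$,
\[
\nu+2\Re\bigl[8s^2a\bar bv+(s-7s^2)bv^2+(1-9s)av^3+sb'v^4+\tfrac15abv^5+\tfrac95a^2v^6\bigr]=s',
\]
where $s'=s-9s^2+O(s^3)$. Translate $v$ to remove the linear term, scale it by $\sqrt{s'}$, and set $\eps=\sqrt{s'}(1-9s')$. We obtain
\begin{equation}\label{eq:nf}
|v|^2+2\Re\bigl[\eps av^3+\eps^2(1-4\eps^2)bv^2+\tfrac15\eps^3abv^5+\eps^4(b'v^4+\tfrac95a^2v^6)\bigr]=1+O(\eps^5).
\end{equation}

\subsection{The expansion of $\sigma^q$}
Let $w=e^{i\phi}$. We look for a parametrization $v=w+\eps v^{(1)}+\eps^2v^{(2)}+\cdots$ of \eqref{eq:nf} in which the involutions are $\phi\mapsto\pm\theta-\phi$. For $v^{(d)}=\sum v_nw^n$, this means that for $n\ge1$
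\begin{equation}\label{eq:even}
\begin{aligned}
\sin\tfrac{(n-1)\theta}2\,\Re v_n+\sin\tfrac{(n+1)\theta}2\,\Re v_{-n}&=0,\\
\cos\tfrac{(n-1)\theta}2\,\Im v_n-\cos\tfrac{(n+1)\theta}2\,\Im v_{-n}&=0 .
\end{aligned}
\end{equation}
Suppose the terms of order less than $d$ have been found. Let $N=\sum N_nw^n$ be the coefficient of $\eps^d$ which they produce on the left of \eqref{eq:nf}. It is real, has degree at most $d+2$, and has the parity of $d$. The next term must satisfy $v_{n+1}+\bar v_{1-n}=-N_n$.

\begin{lemma}\label{lem:D}
Let $2\le d\le4$, with $d=2$ if $q=2$. Then $\sigma^q(\phi)-\phi$ is, modulo $2\pi$, a non-zero constant times $\eps^dD(\phi)+O(\eps^{d+1})$, where
\[
D=\Re\bigl(N_2+kN_4+(k^2-1)N_6\bigr)-2\Im N_{q+2}\,\sin q\phi .
\]
\end{lemma}
\begin{proof}
The oval is obtained from the truncated curve by multiplying $v$ by $1-\eps^dN/2+O(\eps^{d+1})$. So the reflection $\phi'=\pm\theta-\phi$ is corrected by
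\[
-\tfrac12\eps^d\bigl[N(\phi)\cot(\phi\mp\tfrac\theta2)+N(\phi')\cot(\phi'\mp\tfrac\theta2)\bigr].
\]
Adding these corrections along an orbit, with alternating signs, gives a non-zero multiple of the average of $N/(\cos2\phi-\cos\theta)$ over the dihedral group generated by the two reflections.

Divide $N$ by $\cos2\phi-\cos\theta$, with remainder in the span of $1$, $\cos\phi$, $\sin\phi$, $\sin2\phi$. The remainder contributes nothing, since its average has no poles and tends to $0$ as $\phi\to\pm i\infty$. The average of the quotient retains only its constant term and its component along $\sin q\phi$. These add up to $2D$.
\end{proof}

A neutral periodic point is a multiple zero of $\sigma^q(\phi)-\phi$. So under our hypothesis, \emph{at each order, $D$ vanishes identically or has a multiple zero}.

Put $\kappa=ka+\bar a$. At order one, $v^{(1)}=\kappa w^2-\bar\kappa-\bar aw^{-2}$. At order two,
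\[
N_0=2|\kappa|^2-5,\qquad N_2=b-\kappa^2-2a\bar\kappa,\qquad N_4=2a\kappa .
\]
When $q=2$, $N_4$ is real. So $D$ is constant for every $q$, and it must vanish:
\begin{equation}\label{eq:twist}
\Re b=(3-k^2)\Re a^2+2k .
\end{equation}

\subsection{The angles $\pi/2$ and $\pi/6$}
Note that $r_2r_3=Z_1/\bar Z_1$, and cyclically. For $q=2$, equation \eqref{eq:twist} factors as $\Re(r_1r_2)\Re(r_2r_3)\Re(r_3r_1)=0$. So one step lies on an axis. As $0$ is the orthocentre, the segment joining the other two steps is parallel to the other axis. Thus $\Y$ is a Hadamard set.

Let $q=6$. The image of a step $(n_1,n_2)$ is proportional to $e^{-i\theta/2}(n_1+n_2\omega)$, where $\omega$ has argument $\theta$. The relation $\sum p_jZ_j^2=0$ is a rational quadratic equation for $\omega$. Since $\omega/\bar\omega=e^{i\pi/3}$, we get $\omega\in\mathbb Q(\sqrt{-3})$. Hence the numbers $e^{i\theta}r_jr_l$ lie in this field for $j\ne l$, and so do the $e^{i\theta}r_j^2$. Having modulus $1$, they are units at the prime above $3$. The element $ke^{-i\theta}=1+e^{-i\pi/3}$ has norm $3$. So each $\Re(kr_j^2)$ is a rational number divisible by $3$ in $\Z_3$. But \eqref{eq:twist} says that $\sum\Re(kr_j^2)=-2$. This case does not occur.

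\subsection{The angles $\pi/3$ and $\pi/4$}
Now $k=1$ or $k=\sqrt2$. Define real numbers $X,Y,m$ by
\[
ka^2=X+iY,\qquad \Im b=(5-k^2)Y/k-km ,
\]
so that $X^2+Y^2=k^2$. By \eqref{eq:twist}, order two is solved by
\begin{gather*}
v^{(2)}=e_3w^3+e_1w-ikmw^{-1}-2\bar a\bar\kappa w^{-3},\\
e_3=2k(X+1)+2i(k^2-2)Y/k,\qquad e_1=\tfrac52-|\kappa|^2-\tfrac i2k^2m .
\end{gather*}
At order three,
\[
N=2\Re\bigl[(\bar v^{(1)}+3aw^2)v^{(2)}+3aw(v^{(1)})^2+2bwv^{(1)}+\tfrac15abw^5\bigr].
\]
Its coefficients are
\begin{align*}
N_5&=a(2e_3+\kappa^2+b/5),\\
N_3&=a(2e_1-4|\kappa|^2+3)+\kappa(2b-e_3+ikm),\\
N_1&=a(3\bar\kappa^2-2\bar b-2ikm)+\kappa(ik^2m-4)+\bar\kappa(e_3-2b-ikm).
\end{align*}
For $q=4$ we have $D=0$. For $q=3$ we have $D=-2\Im N_5\sin3\phi$. Since $\sin3\phi$ has simple zeros, we must then have
\begin{equation}\label{eq:res}
5\Im N_5=(16Y-m)\Re a=0 .
\end{equation}
Order three is now solved by taking $v_4=N_5/2$ if $q=3$, $v_4=\bar N_5$ if $q=4$, and
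\[
v_{-4}=-\bar N_5,\quad v_{-2}=-\bar N_3-\bar v_4,\quad v_2=-k\bar v_{-2}-v_{-2},\quad v_0=-\bar N_1-\bar v_2 .
\]
At order four, $N=U_0+2\Re(U_1+\dots+U_5)$, where
\begin{gather*}
U_0=|v^{(2)}|^2,\qquad U_1=(\bar v^{(1)}+3aw^2)v^{(3)},\qquad U_2=(6av^{(1)}+2b)wv^{(2)},\\
U_3=(av^{(1)}+b)(v^{(1)})^2,\qquad U_4=abw^4v^{(1)},\qquad U_5=-4bw^2+b'w^4+\tfrac95a^2w^6 .
\end{gather*}
Their contributions to the constant term of $5D/k$ are as follows.
\[\small
\begin{array}{c|l|l}
&q=3&q=4\\\hline
U_0&\frac52m^2&-20-40X-20X^2-20mY+5m^2\\[2pt]
U_1&134+152X+18X^2-62mY&147+\frac{149}2X-23X^2-69mY\\[2pt]
U_2&10-30X-40X^2+50mY-5m^2&30+30X+80mY-10m^2\\[2pt]
U_3&-50X-50X^2-15mY&-25-40X-15X^2-10mY\\[2pt]
U_4&-30X-30X^2-5mY&-20-5X\\[2pt]
U_5&-120-66X+54X^2+25mY-m^2&-92-\frac{71}2X+22X^2+23mY-2m^2
\end{array}
\]

\emph{The case $q=3$.} Here $D$ is constant, so
\[
5D=24(1+X)(1-2X)-7mY-\tfrac72m^2=0 .
\]
If $\Re a\ne0$, then $X\neq-1$, and \eqref{eq:res} gives $m=16Y$. This yields $5D=24(1+X)(40X-41)\ne0$. Hence $a=\pm i$, $X=-1$ and $Y=0$. Then $m=0$, and so $b=0$. From $c^2=-2a\bar c$ and $|c|<1$ we get $c=0$. The $Z_j$ are thus the cube roots of $\pm i$. They sum to zero, and two of them lie on the axes, with opposite orientations. This is the tandem set.

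\emph{The case $q=4$.} The coefficient of $w^6$ at order four is
\[
2a\bar N_5-\kappa N_5+4a\kappa e_3+a\kappa^3+a\kappa b+\tfrac45a^2,
\]
where $N_5$ is the coefficient found at order three. Together with the table, this gives $5D/k=c_0-4c_1\sin4\phi$, where
\[
c_0=4(1+X)(5-9X)+4mY-7m^2,\qquad c_1=14Y(1+X)-m(1+2X).
\]

We show that $c_0$ and $c_1$ do not both vanish. Suppose they do, with $X\ne-1$. Then $1+2X\ne0$, and eliminating $m$ gives
\[
0=(2-X^2)(329+315X)-(5-9X)(1+2X)^2=(1+X)(653-34X-279X^2).
\]
The last factor is positive for $|X|\le\sqrt2$. So $X=-1$ and $m=0$, which gives $a^8=-1$ and $b=-3\bar a^2$. The $r_j^2$ are then the roots of $(z-\bar a^2)(z^2+a^4)$, which has a double root. But $r_1=\pm r_2$ would mean that $Z_1=Z_2$ or $Z_3=0$.

Hence $D$ has non-degenerate double zeros, at the points where $\sin4\phi=1$ or at those where $\sin4\phi=-1$. After exchanging the coordinates if necessary, one of them corresponds to the rightmost point $R$ of the oval, and the others to its orbit. Near $R$, the map $\sigma^4$ has at most two fixed points, counted with multiplicity. So it has exactly one neutral fixed point there. The involution $\iota_1$ conjugates $\sigma$ to its inverse, so it fixes this point, which is therefore $R$.

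Thus $\sigma^4R=R$. The point $\sigma^2R\ne R$ is then fixed by $\iota_1$, so it is the leftmost point $L$. In other words, $\iota_2L$ and $\iota_2R$ have the same abscissa. This holds near $t_c$, and by analyticity for all $t\in(0,t_c)$. The following lemma rules this out, and completes the proof of Proposition~\ref{prop:three}.

\begin{lemma}
For a spanning set of three steps and small $t$, the points $P=\iota_2L$ and $P'=\iota_2R$ have different abscissas.
\end{lemma}
\begin{proof}
Suppose the abscissas agree along a sequence $t\to0$. Write the steps as $(i_n,j_n)$, and set $u_n=tx^{i_n}y^{j_n}$, so that $\sum u_n=1$ on the oval. We have $\sum j_nu_n=0$ at $L$ and $R$. Also $\sum i_nu_n\ge0$ at $R$ and $P$, and $\sum i_nu_n\le0$ at $L$ and $P'$.

In logarithmic coordinates divided by $\log(1/t)$, the ovals tend to the boundary of the triangle $\{(\xi,\eta):i_n\xi+j_n\eta\le1\}$. Suppose that some vertex is the unique extreme point both in a horizontal and in a vertical direction. Then one of $L,R$ tends to it. Consecutive points of the list $L,P,P',R$ share a coordinate, so all four tend to this vertex. This is absurd. If there is no such vertex, then up to changing the signs of the coordinates we are in one of two cases.

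\emph{(i) $j_1=0$, $i_1<0$, $i_2,i_3\ge0$ and $j_2j_3<0$.} On the line through $L$ and $R$, both $u_2$ and $u_3$ are constant multiples of $tx^r$, for some $r>0$. So $u_2,u_3\to0$ at $L$. At $P$, the sum $u_2+u_3$ is bounded below. Hence $x(P)/x(L)\to\infty$, and $u_1\to0$ at $P$. At $R$ we have $u_1\to0$, while $u_2$ and $u_3$ have positive limits. From $R$ to $P'$ neither $u_2$ nor $u_3$ increases. If $u_1\to0$ at $P'$, they would keep the same limits, contradicting $\sum i_nu_n\le0$. But $u_1$ depends only on the abscissa, so this is a contradiction.

\emph{(ii) $i_1=0$, $j_1<0$, $j_2,j_3>0$ and $i_2<0<i_3$.} Both $u_1$ and $u_2+u_3$ are bounded below at $L$. So they are at $P$, which has the same ordinate. As $i_3u_3\ge|i_2|u_2$ at $P$, both $u_1$ and $u_3$ are bounded below there, and $x(P)\to\infty$. Symmetrically $x(P')\to0$, again a contradiction.
\end{proof}

\section{Prospects for general criteria}\label{sec:future}
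Two natural strengthenings are not proved here. The first is the classification of $W(t)$ for long steps in class 3, and in class 6 when $x_c\le1$ or $y_c\le1$. For a positive drift, the point $(1,1)$ leaves the domain of convergence of $A$ and $B$ before $t$ reaches $t_c$, and we do not control the continuation beyond that domain.

The second is to conclude in Theorem~\ref{thm:crit} that $\sigma$ has finite order. This would give one direction of the finite group conjecture of \cite{Mi}, for arbitrary steps and from a single excursion series. What is left is a map of infinite order with a neutral periodic orbit for every $t$ near $t_c$. For such a map the curve $\gamma$ of Lemma~\ref{lem:single} does not exist. Proposition~\ref{prop:three} shows that this situation never arises with three steps.

\end{document}
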